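\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ka}{\mathfrak{k}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
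\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Real reductive groups and Cartan motion groups:\\ intrinsic contractions, admissible representations and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For a linear connected reductive group, Afgoustidis used geometric realizations to contract each irreducible tempered representation $\pi$ onto its partner in the Mackey--Higson bijection. We work with an arbitrary group in Harish-Chandra's class. We show that a contraction can be read off from $\pi$ alone, using the Casimir operator of $\pi\otimes\g_\C$. We then contract every irreducible admissible representation onto its partner, with an error of the order of the curvature. For lowest $K$-type spherical functions we bound the error uniformly over the whole admissible dual. When the group is semisimple without compact factors, the bound is sharp up to a fixed constant for every representation. We also determine all other possible limits.
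\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a real reductive group, $K$ a maximal compact subgroup, and $\g=\ka\oplus\pe$ the Cartan decomposition. Dilating $\pe$ produces a family $(G_t)_{t\in\R}$ of group laws on $K\times\pe$. For $t\neq0$ the group $G_t$ is a copy of $G$, and the curvature of its symmetric space is $t^2$ times that of $G/K$. The group $G_0$ is the Cartan motion group $K\ltimes\pe$. Following ideas of Mackey \cite{Ma} and Higson \cite{Hi}, Afgoustidis \cite{A21} matched the tempered dual of a linear group $G$ with the unitary dual of $G_0$, and extended this bijection to the admissible duals.

The main theorem of \cite{A20} turns the tempered bijection into a limiting process. If $G$ is linear and connected, each irreducible tempered representation $\pi$ is contracted onto its partner $\pi_0$ inside a Fr\'echet space, built in several stages from Helgason waves, Dolbeault cohomology and parabolic induction. Three matters are left open. The introduction of \cite{A20} asks for a procedure whose construction does not require the classification, geometric realizations or lowest $K$-types. It regards the admissible duals as out of reach of its analytic methods. And no rate of convergence is given.

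There has been progress on related questions. Convergence of lowest $K$-type matrix coefficients of tempered representations is used in \cite{A19}, and Yu \cite{Yu} studies the bijection through families of $\mathcal D$-modules. For linear groups, Clare, Higson and Rom\'an \cite{CHR} lift the rescaling of the tempered dual to $C^*_r(G)$ by means of $R$-groups. They obtain an embedding of $C^*(G_0)$ which characterizes the tempered bijection; see also \cite{AC}. On the admissible side, Gaudillot-Estrada \cite{GE} constructs algebraic families of induced modules and proves that the bijection is a piecewise homeomorphism of primitive spectra. To our knowledge, neither an intrinsic construction nor a uniform rate is available from these works.

\medskip
Our first result is an intrinsic procedure. Let $\pi$ be irreducible and tempered. Filter $\pi\otimes\g_\C$ by the imaginary parts of the eigenvalues of the Casimir operator, and split the filtration orthogonally. This yields commuting bounded self-adjoint operators $m(X)$, $X\in\pe$, on the Hilbert space of $\pi$. The deformation is then the straight line
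\[ X\longmapsto t\,d\pi(X)+(1-t)\,i\,m(X). \]
Together with $\pi|_K$, it defines a unitary representation of $G_t$ for every $t$, and at $t=0$ that representation contains $\pi_0$ exactly once. The main theorem of \cite{A20} follows for all groups in Harish-Chandra's class, with a Hilbert space as the ambient space.

Next we contract every irreducible admissible representation. Here the ambient space consists of the sections of a vector bundle over $\pe$, and the operators are the left translations of $G_t$. Only the invariant subspace depends on the representation, and it is irreducible for every $t\geq0$. Vectors and operators converge with an error $O(t^2)$.

This rate reflects an inequality which involves no limit. Let $\pi$ have lowest $K$-type $\mu$ and continuous parameter $\nu$. Then the spherical functions of type $\mu$ of $\pi$ and $\pi_0$ satisfy
\begin{equation}\label{intro}
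\big\|\Phi_\pi(\exp X)-\Phi_{\pi_0}(X)\big\|\ \leq\ C\,(1+|\mu|)\,|X|^2\,e^{|\re\nu|\,|X|}\qquad(X\in\pe),
\end{equation}
with a single constant $C$ for the whole admissible dual. For tempered $\pi$ the right-hand side does not depend on $\nu$. In the physical picture that motivated Mackey, curved and flat waves thus agree at short distances whatever their wavelength. The exponent $2$ and the factor $1+|\mu|$ are both optimal.

Finally, we list all irreducible representations of $G_0$ that arise as limits of a given $\pi$. It follows that only one bijection between the admissible duals can be realized by contraction. This extends to the admissible duals a characterization of the kind found in \cite{CHR}.

Precise statements are in \S\ref{programme}. Our proofs use no geometric realization of tempered representations. They do use theorems of Harish-Chandra, Langlands and Vogan, recalled in \S\ref{bij}. So it is the construction of the tempered deformation that is free of classification; we do not obtain a classification-free proof of the bijection itself.

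\section{Preliminaries}

\subsection{The Mackey--Higson bijection for admissible duals}\label{bij}

Throughout, $G$ is in Harish-Chandra's class; it may be nonlinear and disconnected. Let $\theta$ be the Cartan involution. Fix a symmetric bilinear form $B$ on $\g$, invariant under $G$ and $\theta$, positive definite on $\pe$ and negative definite on $\ka$. We extend $B$ complex-bilinearly and use it to identify spaces with their duals. We give $\g_\C$ the Hermitian norm $|Y|^2=-B(Y,\theta\overline Y)$. Fix an orthonormal basis $(X_j)$ of $\pe$ and a maximal abelian subspace $\af\subset\pe$. The letter $C$ denotes constants that depend only on $G$ and $B$.

The Casimir operator $\Omega$ acts by $B(\Lambda,\Lambda)-|\rho_\g|^2$ in infinitesimal character $\Lambda$, where $\rho_\g$ is a half-sum of positive roots of $\g_\C$. For $\mu\in\widehat K$, let $|\mu|$ be the length of a highest weight, and $c(\mu)=|\mu|^2+O(|\mu|)$ the eigenvalue of the Casimir operator of $\ka$. Call a representation \emph{tempiric} if it is irreducible, tempered, and has real infinitesimal character.

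\begin{thm}[Vogan]\label{vogan}
There is a bijection $\mu\mapsto\sigma_\mu$ from $\widehat K$ onto the set of tempiric representations with the following properties, where $h(\mu)$ is the length of the infinitesimal character of $\sigma_\mu$.
\begin{itemize}
\item[(i)] The $K$-type $\mu$ occurs once in $\sigma_\mu$, and every other $K$-type $\mu'$ of $\sigma_\mu$ has $h(\mu')>h(\mu)$.
\item[(ii)] The function $h(\mu)-|\mu|$ is bounded on $\widehat K$.
\end{itemize}
\end{thm}

This is usually quoted for linear groups \cite{V81}. In \S\ref{general} we deduce the general case from \cite{V79,SV}. We call $h(\mu)$ the \emph{height} of $\mu$. The \emph{lowest} $K$-types of a representation will be those of least height (Vogan's lambda-lowest $K$-types).

For $\nu\in\af_\C$, let $M_\nu A_\nu$ be the Langlands decomposition of the common centralizer of $\re\nu$ and $\im\nu$ in $G$. The group $M_\nu$ is in Harish-Chandra's class, and the stabilizer $K_\nu$ of $\nu$ in $K$ is maximal compact in it. Let $P_\nu=M_\nu A_\nu N_\nu$ be the parabolic subgroup defined by the roots $\alpha$ for which $(\alpha(\re\nu),\alpha(\im\nu))$ is lexicographically positive. Note that $P_{\nu/t}=P_\nu$ for $t>0$.

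A \emph{Mackey parameter} is a pair $(\nu,\tau)$ with $\nu\in\af_\C$ and $\tau\in\widehat{K_\nu}$. Theorem \ref{vogan}, applied to $M_\nu$, gives a tempiric representation $\sigma_\tau$. Using normalized induction, set
\[ I(\nu,\tau)=\Ind_{P_\nu}^G(\sigma_\tau\otimes e^\nu\otimes1),\qquad \bM_0(\nu,\tau)=\Ind_{K_\nu\ltimes\pe}^{G_0}(\tau\otimes e^\nu). \]
We use three known results. Parameters are taken up to $K$-conjugacy, and representations up to infinitesimal equivalence.
\begin{itemize}
\item[(R1)] The map $\bM_0$ is a bijection from parameters onto the admissible dual of $G_0$. See \cite[Th\'eor\`eme A]{CD}, and \S\ref{general} for disconnected groups.
\item[(R2)] The representations $\Ind_{P_\nu}^G(\sigma\otimes e^\nu\otimes 1)$, with $\nu\in i\af$ and $\sigma$ tempiric, are irreducible and exhaust the tempered dual. They determine $(\nu,\sigma)$ up to conjugacy. This standard reduction follows from Langlands' disjointness theorem \cite{La} and Harish-Chandra's commuting algebra theorem \cite[Theorem 38.1]{HC}, because Weyl group elements fixing $\nu$ are represented in $K_\nu$. Compare \cite[\S3]{A21}.
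\item[(R3)] Each $I(\nu,\tau)$ has a unique maximal proper submodule. The irreducible quotients $\bM(\nu,\tau)$ give a bijection from parameters onto the admissible dual of $G$. Every composition factor $\bM(\nu',\tau')$ of the maximal submodule has $|\re\nu'|<|\re\nu|$. By induction in stages and (R2) for the centralizer of $\re\nu$, this is the Langlands classification \cite{La}, \cite[Ch.~IV, \S4]{BW}.
\end{itemize}
The Mackey--Higson bijection pairs $\bM(\nu,\tau)$ with its \emph{partner} $\bM_0(\nu,\tau)$.

Given $(\nu,\tau)$, let $\bH=\Ind_{K_\nu}^K(\sigma_\tau|_{K_\nu})$ be the Hilbert space of the compact picture of $I(\nu,\tau)$. It contains $\bH_\tau=\Ind_{K_\nu}^K\tau$. Let $\bH^\flat$ be the sum of the isotypic components of $\bH$ of height $h(\tau)$. It is finite-dimensional.

\begin{lem}\label{low}
All $K$-types of $\bH$ have height at least $h(\tau)$, and $0\neq\bH^\flat\subset\bH_\tau$. Every composition factor $\bM(\nu',\tau')$ of the maximal submodule of $I(\nu,\tau)$ has $h(\tau')>h(\tau)$. In particular that submodule is orthogonal to $\bH^\flat$.
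\end{lem}

\begin{proof}
The representation $\Ind_{P_\nu}^G(\sigma_\tau\otimes1\otimes1)$ acts on $\bH$. It is a finite sum of tempiric representations whose infinitesimal character has length $h(\tau)$. By Theorem \ref{vogan}, the least height in $\bH$ is therefore $h(\tau)$.

If $\tau'\neq\tau$ occurs in $\sigma_\tau$, apply this to $\sigma_{\tau'}$. The $K$-types of $\Ind_{K_\nu}^K\tau'$ then have height at least $h(\tau')>h(\tau)$. Hence $\bH^\flat\subset\bH_\tau$.

For a composition factor, comparing real parts of infinitesimal characters gives $h(\tau')^2+|\re\nu'|^2=h(\tau)^2+|\re\nu|^2$. Now use (R3).
\end{proof}

Thus $\bM(\nu,\tau)$ and $\bM_0(\nu,\tau)$ have the same lowest $K$-types, namely those of $\bH^\flat$. For linear groups compare \cite[\S4]{A21}.

\subsection{Deformation to the motion group, and the compact picture}

For $t\in\R$, define $\varphi_t:K\times\pe\to G$ by $\varphi_t(k,X)=e^{tX}k$. For $t\neq0$, let $G_t$ be $K\times\pe$ with the law $\cdot_t$ pulled back by $\varphi_t$. The $\pe$-coordinate of $e^Xe^Y$ is analytic and equals $X+Y$ to first order. So $x\cdot_ty$ extends analytically to $t=0$, where it is the law of $G_0$. Since $\varphi_{-t}=\theta\circ\varphi_t$, the law is \emph{even} in $t$. Inversion, and multiplication by elements of $K$ on either side, do not depend on $t$. We write $X$ for the element $(1,X)$.

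Fix $(\nu,\tau)$. Let $P$ be a parabolic subgroup with Levi factor $M_\nu A_\nu$, and let $\eta\in(\af_\nu)_\C$. Write $I_{P,\eta}$ for $\Ind_P^G(\sigma_\tau\otimes e^\eta\otimes1)$ acting on $\bH$. If $\ba_P:G\to\af_\nu$ is the Iwasawa projection attached to $P$, then
\begin{equation}\label{compact}
[I_{P,\eta}(g)f](u)=e^{-B(\eta,\,\ba_P(g^{-1}u))}\,[I_{P,0}(g)f](u)\qquad(u\in K).
\end{equation}
The representation $I_{P,0}$ is unitary, and $I_{P,\eta}(g^{-1})^*=I_{P,-\bar\eta}(g)$. The derivative at $0$ of $Y\mapsto\ba_P(e^Y)$ is the orthogonal projection of $\pe$ onto $\af_\nu$. Hence, on $K$-finite vectors,
\begin{equation}\label{deriv}
dI_{P,\eta}(X)=dI_{P,0}(X)+B(\Ad(u)\eta,X)\qquad(X\in\pe),
\end{equation}
where the last term is a multiplication operator.

Now take $P=P_\nu$. Put $U=I_{P,0}$ and, for $t\neq0$, $I_t=I_{P,\nu/t}\circ\varphi_t$. By \eqref{compact}, the operator $I_t(k,X)$ is $U(e^{tX}k)$ followed by multiplication by
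\[ u\longmapsto\exp\Big(-\tfrac1t B\big(\nu,\ba_P(e^{-t\Ad(u^{-1})X})\big)\Big). \]
This function extends analytically to $t=0$, and we obtain the representation
\begin{equation}\label{I0}
[I_0(k,X)f](u)=e^{B(\Ad(u)\nu,X)}f(k^{-1}u),\qquad I_0\simeq\bigoplus_{\tau'\in\widehat{K_\nu}}[\sigma_\tau:\tau']\ \bM_0(\nu,\tau')
\end{equation}
of $G_0$. This computation goes back to Dooley and Rice \cite{DR}; see also \cite{CHR}. As $K$-finite vectors are smooth for $U$, it proves the following.

\begin{lem}\label{smooth}
For $f\in\bH$, the maps $(t,x)\mapsto I_t(x)f$ and $(t,x)\mapsto I_t(x^{-1})^*f$ are continuous from $\R\times K\times\pe$ to $\bH$. They are smooth if $f$ is $K$-finite.
\end{lem}

\subsection{The results, and a program for \S\ref{examples}--\ref{general}}\label{programme}

We first recall the notion used in \cite[\S2.3]{A20}. A \emph{Fr\'echet contraction} of a tempered $\pi=\bM(\nu,\tau)$ consists of a Fr\'echet space, subspaces $\bV_t$ carrying irreducible representations $\pi_t$ of $G_t$, and endomorphisms $\bC_t$ mapping $\bV_1$ into $\bV_t$, for $t>0$. These must satisfy three conditions:
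\begin{itemize}
\item $\bC_t$ intertwines $\bM(\nu/t,\tau)$, realized on $\bV_1$, with $\pi_t\circ\varphi_t^{-1}$;
\item for every vector $f$, there is a limit $\bC_0f$ of $\bC_tf$ as $t\to0$;
\item for $f\in\bV_1$, one has $\pi_t(x)\bC_tf\to\pi_0(x)\bC_0f$, where $\pi_0$ realizes the partner of $\pi$ on $\bC_0\bV_1$.
\end{itemize}

The following construction uses no parameters and none of the results of \S\ref{bij}.

\begin{construction}\label{constr}
Let $\pi$ be an irreducible unitary representation on $\mathcal H$, and $\mathcal H_K$ its space of $K$-finite vectors. The Casimir operator of $\mathcal H_K\otimes\g_\C$ preserves the finite-dimensional $K$-isotypic components. For $a\in\R$, let $W_{\geq a}$ (resp.\ $W_{>a}$) be the sum of its generalized eigenspaces for eigenvalues with imaginary part $\geq2a$ (resp.\ $>2a$). Let $D$ be the operator on $\mathcal H_K\otimes\g_\C$ which, for each $a$, acts by $a$ on the orthogonal complement of $W_{>a}$ in $W_{\geq a}$.
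\end{construction}

\begin{thm}\label{A}
Let $\pi$ be irreducible and tempered, with parameter $(\nu,\tau)$.
\begin{itemize}
\item[(i)] There is a unique linear map $m$ from $\pe$ to the bounded self-adjoint operators on $\mathcal H$ such that $D=\sum_jm(X_j)\otimes\ad X_j$, and $i\,m(X)=d\pi(X)$ for central $X$. The operators $m(X)$ commute.
\item[(ii)] For each $t\in\R$ there is a unique unitary representation $\Pi_t$ of $G_t$ on $\mathcal H$ with $\Pi_t|_K=\pi|_K$ and
\[ d\Pi_t(X)=t\,d\pi(X)+(1-t)\,i\,m(X)\quad\text{on }\mathcal H_K\qquad(X\in\pe). \]
It is strongly continuous in $(t,x)$. For $t>0$, the representation $\Pi_t\circ\varphi_t^{-1}$ is irreducible, of class $\bM(\nu/t,\tau)$.
\item[(iii)] The partner of $\pi$ occurs once in $\Pi_0$, and is generated by any lowest $K$-type of $\pi$. Let $Q$ be the orthogonal projection onto it. Then $\bV_t=\mathcal H$, $\bC_t=Q+t(1-Q)$ and $\pi_t=\bC_t\Pi_t\bC_t^{-1}$ define a Fr\'echet contraction of $\pi$ in the Hilbert space $\mathcal H$.
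\end{itemize}
\end{thm}

Now let $(\nu,\tau)$ be arbitrary. Choose an irreducible $K$-submodule $V\subset\bH^\flat$, of class $\mu$, and let $q:\bH\to V$ be the orthogonal projection. Set
\[ \bE=\{F\in C^\infty(K\times\pe,V)\ :\ F(xk)=k^{-1}F(x)\text{ for }k\in K\}\simeq C^\infty(\pe,V). \]
This Fr\'echet space does not depend on $t$, and $G_t$ acts on it by $[\ell_t(g)F](x)=F(g^{-1}\cdot_tx)$. Define Poisson transforms and spherical functions by
\[ [\cP_tf](x)=q\,I_t(x^{-1})f\quad(f\in\bH),\qquad\qquad \Phi_t(x)=q\,I_t(x)|_V. \]
Such transforms are used for principal series in \cite[\S3.2, \S4.2]{A20}. By Lemma \ref{low}, $\Phi_1$ is a block of matrix coefficients of $\bM(\nu,\tau)$, and $\Phi_0$ is the corresponding block for $\bM_0(\nu,\tau)$. When $\mu$ has multiplicity one, as it does for connected $G$ \cite{V79}, these are the usual spherical functions of type $\mu$.

\begin{thm}\label{B}
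Let $(\nu,\tau)$ be any Mackey parameter.
\begin{itemize}
\item[(i)] For $t\geq0$, the space $\bV_t=\cP_t\bH$ is an $\ell_t$-stable subspace of $\bE$. With the quotient Hilbert norm it is irreducible, of class $\bM(\nu/t,\tau)\circ\varphi_t$ if $t>0$ and $\bM_0(\nu,\tau)$ if $t=0$.
\item[(ii)] For every $f\in\bH$, the map $(t,g)\mapsto\ell_t(g)\cP_tf$ is smooth from $\R\times K\times\pe$ to $\bE$. In particular $\ell_t(g)\cP_tf\to\ell_0(g)\cP_0f$ as $t\to0$.
\item[(iii)] Let $t_0\geq0$, and let $F\in\bV_{t_0}$ be $K$-finite. There is a smooth curve $(F_t)$ in $\bE$ with $F_{t_0}=F$ and $F_t\in\bV_t$ for all $t\geq0$, such that
\[ \ell_t(g)F_t=\ell_0(g)F_0+O(t^2)\quad\text{in }\bE, \]
locally uniformly in $g$. If $\nu$ is imaginary, all the $\bV_t$ are unitary, and the curves can be chosen so that any two satisfy $\langle F_t,F'_t\rangle_{\bV_t}=\langle F_0,F'_0\rangle_{\bV_0}+O(t^2)$.
\end{itemize}
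\end{thm}

Put $S_\nu(X)=\max_{k\in K}B(\Ad(k)\re\nu,X)$ and $\varepsilon(\mu)=c(\mu)+|\rho_\g|^2-h(\mu)^2$. Since $S_\nu(X)\leq|\re\nu||X|$, the case $t=1$ of the next theorem contains \eqref{intro}.

\begin{thm}\label{Cthm}
There is a constant $C$, depending only on $G$ and $B$, such that for all $(\nu,\tau)$ and $V$, all $t>0$ and all $X\in\pe$,
\begin{equation}\label{upper}
\|\Phi_t(X)-\Phi_0(X)\|\leq C\,(1+|\mu|)\,t^2|X|^2\,e^{S_\nu(X)}.
\end{equation}
Moreover, if $\Delta$ is the Euclidean Laplacian of $\pe$, then
\begin{equation}\label{lower}
\Delta(\Phi_t-\Phi_0)(0)=-t^2\varepsilon(\mu)\,\mathrm{id}_V.
\end{equation}
If $\g$ has a noncompact simple factor, then $\varepsilon(\mu)>0$, so the order $t^2$ is exact for every representation. If in addition $[\pe,\pe]=\ka$, then $\varepsilon(\mu)\geq C^{-1}(1+|\mu|)$. In that case the best constant in \eqref{upper} for an individual representation lies between two positive constants independent of the representation.
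\end{thm}

Let $\omega$ be an irreducible admissible representation of $G_0$. Call $\omega$ a \emph{limit} of $\bM(\nu,\tau)$ if some nonzero $K$-finite matrix coefficient of $\omega$ is a locally uniform limit of $K$-finite matrix coefficients of $\bM(\nu/t_n,\tau)\circ\varphi_{t_n}$, for some sequence $t_n\to0^+$.

\begin{thm}\label{Dthm}
The limits of $\bM(\nu,\tau)$ are exactly the $\bM_0(\nu,\tau')$ for which $\tau'$ occurs in $\sigma_\tau$. The Mackey--Higson bijection is the only surjection from the admissible dual of $G$ onto that of $G_0$ which sends each representation to one of its limits.
\end{thm}

Section \ref{examples} treats two examples. Theorem \ref{A} is proved in \S\ref{tempered}, Theorems \ref{B} and \ref{Dthm} in \S\ref{admissible}, and Theorem \ref{Cthm} in \S\ref{rate}. Section \ref{general} contains the verifications postponed from \S\ref{bij}.

\section{Examples: the discrete series and the spherical principal series of $SL(2,\R)$}\label{examples}

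Take $B(X,Y)=2\operatorname{tr}(XY)$, so that $G/K$ has curvature $-1$, and write $r=|X|$.

For the discrete series with lowest $K$-type $n\geq2$ we have $\nu=0$ and
\[ \Phi_t(X)=\cosh(tr/2)^{-n}=1-\tfrac18\,n\,t^2r^2+O(t^4). \]
The factors $t^2|X|^2$ and $1+|\mu|$ of \eqref{upper} are both visible.

For spherical representations, view $\nu$ as a complex number. The Mehler--Dirichlet formula gives
\[ \Phi_t(X)=\frac1\pi\int_{-r}^r\frac{e^{\nu s}\,t\,ds}{\sqrt{2\cosh tr-2\cosh ts}},\qquad \Phi_0(X)=\frac1\pi\int_{-r}^r\frac{e^{\nu s}\,ds}{\sqrt{r^2-s^2}}. \]
The two integrals have the same exponential factor. Their densities do not depend on $\nu$ and differ by $O(t^2r^2)$ in $L^1$. This is why the error is uniform in $\nu$, and \S\ref{rate} reproduces the mechanism in general.

The trivial representation has $\nu=1/2$, and its partner is infinite-dimensional. So $\bV_0$ cannot be a linear image of $\bV_1$, and the definition of \cite{A20} cannot be applied unchanged to admissible duals. In Theorem \ref{B}, the space $\bV_t$ has dimension $2j+1$ at $t=1/(2j+1)$, and is infinite-dimensional at all other $t\geq0$.

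\section{An intrinsic contraction of tempered representations}\label{tempered}

\begin{proof}[Proof of Theorem \ref{A}]
Construction \ref{constr} is compatible with unitary equivalences. By (R2) we may therefore assume that $\mathcal H=\bH$ and $\pi=I_{P,\nu}$, with $\nu=i\chi$, $\chi\in\af$ and $P=P_\nu$. Write $\sigma=\sigma_\tau$, let $V_\sigma$ be its Hilbert space, and let $\Lambda$ be its infinitesimal character.

The operator $\ad\chi$ is Hermitian on $\g_\C$. Let $F_a$ be its eigenspaces and $F_{\geq a}=\bigoplus_{b\geq a}F_b$. The roots of $N_\nu$ are positive on $\chi$. So $F_{\geq a}$ is $P$-stable, and $N_\nu$ acts trivially on $F_{\geq a}/F_{>a}\simeq F_a$.

The map $f\otimes Y\mapsto[g\mapsto f(g)\otimes\Ad(g^{-1})Y]$ identifies $\pi\otimes\g_\C$ with $\Ind_P^G(\sigma\otimes e^{i\chi}\otimes\g_\C)$. This module is filtered by the $\Ind_P^G(\sigma\otimes e^{i\chi}\otimes F_{\geq a})$, with quotients $\Ind_P^G(\sigma\otimes e^{i\chi}\otimes F_a)$. Apply Kostant's theorem on tensor products \cite{Ko} to $M_\nu A_\nu$. It shows that the composition factors of the quotient of index $a$ have infinitesimal characters $\Lambda+\beta+i\chi$, where $\beta$ is a weight of $F_a$. Here $\Lambda$ and $\beta$ are real, $B(\Lambda,\chi)=0$ and $B(\beta,\chi)=a$. Thus
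\[ \im B(\Lambda+\beta+i\chi,\Lambda+\beta+i\chi)=2a. \]
It follows that $W_{\geq a}$ is the space of $K$-finite vectors of $\Ind_P^G(\sigma\otimes e^{i\chi}\otimes F_{\geq a})$.

Now regard the elements of $\bH\otimes\g_\C$ as functions $\phi:K\to V_\sigma\otimes\g_\C$. We have shown that $W_{\geq a}$ is defined by the pointwise condition $\phi(u)\in V_\sigma\otimes\Ad(u)F_{\geq a}$. The spaces $\Ad(u)F_a$ are mutually orthogonal. So the orthogonal complement of $W_{>a}$ in $W_{\geq a}$ is defined by $\phi(u)\in V_\sigma\otimes\Ad(u)F_a$. Consequently
\[ [D\phi](u)=\big(1\otimes\ad(\Ad(u)\chi)\big)\phi(u)=\sum_jB(\Ad(u)\chi,X_j)\,(1\otimes\ad X_j)\,\phi(u). \]
Hence (i) holds, with $m(X)$ the multiplication by $u\mapsto B(\Ad(u)\chi,X)$. Uniqueness follows from the injectivity of $\ad$ on $\pe\cap[\g,\g]$.

By \eqref{deriv}, we have $d\pi(X)=dU(X)+i\,m(X)$ and $dI_t(X)=t\,dU(X)+i\,m(X)$. So $\Pi_t=I_t$ has the required derivative. The other properties in (ii) come from Lemma \ref{smooth} and (R2). For uniqueness, note that $K$-finite vectors are analytic for $I_t$, so that $dI_t(X)$ is essentially skew-adjoint on them.

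The first assertion of (iii) follows from \eqref{I0} and Lemma \ref{low}, with $Q\bH=\bH_\tau$. For $t>0$ the operator $\bC_t$ is invertible, and it intertwines $\Pi_t$ with $\pi_t$. Also $\bC_1=1$, and $\bC_t\to Q$ in norm. Since $Q$ commutes with $\Pi_0$, we get
\[ \pi_t(x)\bC_tf=\bC_t\Pi_t(x)f\longrightarrow Q\Pi_0(x)f=\Pi_0(x)Qf.\qedhere \]
\end{proof}

\begin{rem}
The last argument applies to the projection onto any irreducible summand of $\Pi_0$. So the convergence conditions of a Fr\'echet contraction do not by themselves single out the partner. What singles it out without reference to lowest $K$-types is the uniqueness statement of Theorem \ref{Dthm}.
\end{rem}

\section{Contraction of an arbitrary admissible representation}\label{admissible}

\subsection{Spherical functions are even in $t$}

The operators $I_t(x)$ have in general a nonzero term of order one in $t$. We show that it disappears after compression to the lowest $K$-types. Let $p:\bH\to\bH^\flat$ be the orthogonal projection, $P=P_\nu$ and $\overline P=\theta P$.

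The next lemma is close to Delorme's results on intertwining operators and minimal $K$-types \cite{De}. We give a direct proof, which does not need multiplicity one.

\begin{lem}\label{opposite}
For all $\eta\in(\af_\nu)_\C$ and $g\in G$, we have $p\,I_{P,\eta}(g)\,p=p\,I_{\overline P,\eta}(g)\,p$.
\end{lem}

\begin{proof}
We may assume $P\neq G$. Both sides are entire in $\eta$, so it is enough to treat $\eta=\xi$, where $\xi\in\af_\nu$ is real and strictly dominant for $P$.

Let $e$ be the idempotent measure on $K$ that projects onto the $K$-types of $\bH^\flat$. Let $\mathcal R$ be the $*$-algebra of distributions $\delta$ on $G$, supported in $K$, with $e*\delta*e=\delta$. For $z\in\C$, the representations $I_{P,z\xi}$ and $I_{\overline P,z\xi}$ give homomorphisms $a_z,b_z:\mathcal R\to\End(\bH^\flat)$. By \eqref{deriv}, $a_z(\delta)$ and $b_z(\delta)$ are polynomial in $z$.

Let $z\neq0$. Then $P_{z\xi}$ is $P$ or $\overline P$, so one of the two induced representations is $I(z\xi,\tau)$. The two have the same character, hence the same composition factors. By Lemma \ref{low}, exactly one factor, counted with multiplicity, is not killed by $e$. So $a_z$ and $b_z$ are irreducible and equivalent. By Burnside's theorem they are surjective, and there is a unique automorphism $\alpha_z$ of $\End(\bH^\flat)$ with $\alpha_z\circ a_z=b_z$.

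Given $z_0\neq0$, choose elements $\delta_i$ such that the $a_{z_0}(\delta_i)$ form a basis of $\End(\bH^\flat)$. The equations $\alpha_z(a_z(\delta_i))=b_z(\delta_i)$ show that $\alpha_z$ is rational in $z$ and regular at $z_0$. So it is a Laurent polynomial. For imaginary $z\neq0$, both $a_z$ and $b_z$ are $*$-homomorphisms, so $\alpha_z$ is a $*$-automorphism and has norm one. A Laurent polynomial bounded on $i\R\setminus\{0\}$ is constant. Hence $\alpha_z=\alpha$ does not depend on $z$.

Take $\delta=e*Y_1\cdots Y_n*k*e$, with $Y_i\in\pe$ and $k\in K$. By \eqref{deriv}, the coefficient of $z^n$ is the same in $a_z(\delta)$ and in $b_z(\delta)$, and is therefore fixed by $\alpha$. This coefficient is the compression to $\bH^\flat$ of the action of $Y_1\cdots Y_nk$ in the representation $\bM_0(\xi,\tau)$ on $\bH_\tau$. That representation is irreducible, so these compressions span $\End(\bH^\flat)$. Hence $\alpha=\mathrm{id}$ and $a_1=b_1$.

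The two analytic functions of $g$ in the statement thus agree to infinite order along $K$. Since $K$ meets every component of $G$, they are equal.
\end{proof}

\begin{prop}\label{even}
For all $t\in\R$, we have $\Phi_{-t}=\Phi_t$.
\end{prop}

\begin{proof}
The representation $\sigma_\tau\circ\theta$ is tempiric and has the same $K_\nu$-types as $\sigma_\tau$. By Theorem \ref{vogan} the two are equivalent. Let $J$ be a unitary intertwining operator. It commutes with $K_\nu$, and we normalize it to be the identity on the unique copy of $\tau$. Acting pointwise on $\bH$, it is then the identity on $\bH_\tau\supset\bH^\flat$.

In the induced picture, the map $f\mapsto J\circ f\circ\theta$ shows that $J\,I_{P,\eta}(\theta g)\,J^{-1}=I_{\overline P,-\eta}(g)$. For $t\neq0$, this and Lemma \ref{opposite} give
\[ p\,I_{-t}(x)\,p=p\,I_{P,-\nu/t}(\theta\varphi_t(x))\,p=p\,I_{\overline P,\nu/t}(\varphi_t(x))\,p=p\,I_t(x)\,p.\qedhere \]
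\end{proof}

\subsection{Proof of Theorem \ref{B}}

For $f\in\bH$ and $v\in V$, we have $\langle[\cP_tf](x),v\rangle=\langle f,I_t(x^{-1})^*v\rangle$. By Lemma \ref{smooth} this is smooth in $(t,x)$, and $\cP_t:\bH\to\bE$ is continuous. The group law is smooth in $t$, so (ii) follows.

The definition gives $\cP_tI_t(g)=\ell_t(g)\cP_t$. So $\ker\cP_t$ is the largest closed $I_t$-stable subspace orthogonal to $V$. For $t>0$, Lemma \ref{low} and (R3) show that it is the closure of the maximal submodule of $I(\nu/t,\tau)$. For $t=0$, it contains $\bH_\tau^\perp$ and does not contain the irreducible subspace $\bH_\tau$, so it equals $\bH_\tau^\perp$. This proves (i).

For (iii), fix $v\neq0$ in $V$. For a distribution $\delta$ on the manifold $K\times\pe$ with support in $K$, set $F_t=\cP_tI_t(\delta)v\in\cP_t\bH$. By irreducibility, every $K$-finite vector of $\bV_{t_0}$ equals $F_{t_0}$ for some $\delta$. Writing the pairing with $\delta$ as an integral, we have
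\[ [\ell_t(g)F_t](x)=\int\Phi_t(x^{-1}\cdot_tg\cdot_ty)\,v\ d\delta(y). \]
This is smooth in $(t,g,x)$. It is even in $t$, by Proposition \ref{even} and the evenness of the group law. Taylor's formula gives the error $O(t^2)$ for all derivatives, uniformly on compact sets.

If $\nu$ is imaginary, each $I_t$ is unitary, and $I_t(\delta)v$ is orthogonal to $\ker\cP_t$. Therefore
\[ \langle F_t,F'_t\rangle_{\bV_t}=\iint\big\langle\Phi_t(y'^{-1}\cdot_ty)v,v\big\rangle\ d\delta(y)\,d\overline{\delta'}(y'), \]
which is again smooth and even in $t$.\qed

\subsection{Proof of Theorem \ref{Dthm}}

The module $I(\nu/t,\tau)$ can be reducible for arbitrarily small $t$, as in \S\ref{examples}. But a fixed $K$-type detects this only finitely often.

\begin{lem}\label{finite}
A given $K$-type $\mu'$ occurs in the maximal submodule of $I(\nu/t,\tau)$ for only finitely many $t>0$.
\end{lem}

\begin{proof}
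Suppose $\mu'$ occurs in a composition factor $\bM(\nu',\tau')$ of that submodule. Lemma \ref{low} gives $h(\tau)<h(\tau')\leq h(\mu')$. This leaves finitely many possibilities for the pair $(M_{\nu'},\tau')$. Fix one.

Choose Cartan subalgebras $\mathfrak h$ of $\mathfrak m_\nu$ and $\mathfrak h'$ of $\mathfrak m_{\nu'}$. Let $\Lambda\in\mathfrak h_\C$ and $\Lambda'\in\mathfrak h'_\C$ represent the infinitesimal characters of $\sigma_\tau$ and $\sigma_{\tau'}$. Then $\Lambda'+\nu'=w(\Lambda+\nu/t)$, where $w$ is one of the finitely many maps $(\mathfrak h\oplus\af_\nu)_\C\to(\mathfrak h'\oplus\af_{\nu'})_\C$ induced by inner automorphisms of $\g_\C$. Projecting orthogonally onto $\mathfrak h'_\C$ gives
\[ \Lambda'=\pr(w\Lambda)+t^{-1}\pr(w\nu). \]
If this held with the same $w$ for two values of $t$, we would get $\Lambda'=\pr(w\Lambda)$. Then $h(\tau')\leq h(\tau)$, a contradiction.
\end{proof}

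\paragraph{Each summand of $I_0$ is a limit.} Take a nonzero $K$-finite vector $f$ in an irreducible summand of \eqref{I0}. By Lemma \ref{finite}, for small $t>0$ it is orthogonal to the maximal submodule of $I_t$. So $\langle I_t(x)f,f\rangle$ is a matrix coefficient of $\bM(\nu/t,\tau)\circ\varphi_t$. It converges locally uniformly to $\langle I_0(x)f,f\rangle$.

\paragraph{There are no other limits.} Let $\omega$ be a limit, and let $\psi_n\to\psi\neq0$ be matrix coefficients as in the definition. Each $\psi_n$ is also a coefficient of $I_{t_n}$. Choose a finite set of $K$-types, with idempotent $e$, such that $\psi(x)=\operatorname{tr}(T\,e\,\omega(x)\,e)$ for some $T\neq0$ in $\End(e\omega)$. Let $\mathcal A$ be the space of compactly supported complex measures $a$ on $K\times\pe$ with $e*a*e=a$. This space does not depend on $t$. For each $t$ it is an algebra with unit $e$ under the convolution $*_t$ of $G_t$. Put $d=\dim e\bH$.

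Suppose $a\in\mathcal A$ and $I_0(a)=0$. The characteristic polynomial $R_t(z)$ of $I_t(a)$ on $e\bH$ tends to $z^d$ as $t\to0$. By the Cayley--Hamilton theorem, for $t=t_n$ and all $b,b'\in\mathcal A$,
\[ \int\psi_n\ d\big(b*_tR_t(a)*_tb'\big)=0, \]
where $R_t(a)$ is computed with $*_t$. The group laws converge locally uniformly, and the supports stay in a fixed compact set. In the limit we get $\operatorname{tr}\big(T\omega(b)\omega(a)^d\omega(b')\big)=0$. Since $\omega(\mathcal A)=\End(e\omega)$, it follows that $\omega(a)^d=0$.

The image of $\ker I_0$ in the simple algebra $\End(e\omega)$ is thus a nil ideal, hence zero. So $e\omega$ is a simple module over $I_0(\mathcal A)$. This algebra acts faithfully and semisimply on $e\bH$, so $e\omega$ occurs in $e\bH$. An irreducible admissible representation is determined by its $e$-part when that part is nonzero. Hence $\omega$ is a summand of \eqref{I0}.

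\paragraph{Uniqueness.} A surjection as in the theorem induces, for each $\nu$, a surjection $\beta:\widehat{K_\nu}\to\widehat{K_\nu}$ such that $\beta(\tau)$ occurs in $\sigma_\tau$. Only finitely many types lie below a given height, so we can show that $\beta(\tau')=\tau'$ by induction on $h(\tau')$. Write $\tau'=\beta(\tau)$. If $\tau\neq\tau'$, then $h(\tau)<h(\tau')$, so $\beta(\tau)=\tau$ by induction. This is a contradiction.\qed

\section{The rate of convergence}\label{rate}

\subsection{Proof of Theorem \ref{Cthm}}

Replacing $(\nu,X)$ by $(\nu/t,tX)$ reduces \eqref{upper} to the case $t=1$. Choose an Iwasawa decomposition $g=\kappa(g)e^{\ba(g)}n$, with $\ba(g)\in\af$ and $n\in N\subset P_\nu$. Then $B(\nu,\ba_{P_\nu}(g))=B(\nu,\ba(g))$. There are finitely many choices of $N$, so constants depending on $N$ are harmless. For $\xi\in\af$ and $T\in\g$, the identity $\ba(gan)=\ba(g)+\log a$ gives
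\begin{equation}\label{iwa}
\frac{d}{ds}\Big|_{s=0}B\big(\xi,\ba(e^{sT}g)\big)=B\big(\Ad(\kappa(g))\xi,T\big).
\end{equation}
For $Y\in\pe$, put $\gamma(Y)=\ba(e^Y)$ and
\begin{equation}\label{theta}
\Theta_s(Y)=\frac{\gamma(sY/2)-\gamma(-sY/2)}{s}=\int_{-1/2}^{1/2}d\gamma_{srY}(Y)\,dr.
\end{equation}
This is smooth and even in $s$, and $\Theta_0$ is the orthogonal projection onto $\af$. By \eqref{iwa}, the integrand is the projection onto $\af$ of a $K$-conjugate of $Y$.

Fix $X\in\pe$ and unit vectors $v,w\in V$. The functions $E_s(u)=\exp B\big(\nu,\Theta_s(\Ad(u^{-1})X)\big)$ on $K$ therefore satisfy
\begin{equation}\label{Ebound}
|E_s(u)|\leq e^{S_\nu(X)}.
\end{equation}

\paragraph{A. A symmetric integral formula.} For $t=\pm1$, formula \eqref{compact} and the formula for adjoints give
\begin{align*}
\langle\Phi_t(X)v,w\rangle&=\big\langle I_{P,\nu/t}(e^{tX/2})v,\ I_{P,-\bar\nu/t}(e^{-tX/2})w\big\rangle\\
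&=\int_KE_1(u)\,\big\langle[U(e^{tX/2})v](u),[U(e^{-tX/2})w](u)\big\rangle\,du.
\end{align*}
By Proposition \ref{even} we may average over the two signs. Set $U_\pm=\frac12\big(U(e^{X/2})\pm U(e^{-X/2})\big)$. Then
\begin{equation}\label{two}
\langle\Phi_1(X)v,w\rangle=\int_KE_1\,b\,du,\qquad\langle\Phi_0(X)v,w\rangle=\int_KE_0\,b_0\,du,
\end{equation}
where
\[ b(u)=\langle U_+v(u),U_+w(u)\rangle-\langle U_-v(u),U_-w(u)\rangle,\qquad b_0(u)=\langle v(u),w(u)\rangle. \]
Both amplitudes have $L^1$ norm at most one; for $b$, this is because it is an average of two pointwise products of unit vectors.

\paragraph{B. Comparison of the amplitudes.} The Casimir operator acts in $U$ by $h(\mu)^2-|\rho_\g|^2$. So on a $K$-type $\mu'$ of $\bH$,
\[ -\sum_jdU(X_j)^2=c(\mu')+|\rho_\g|^2-h(\mu)^2. \]
If $\mu'$ is $\mu$, or occurs in $\pe_\C\otimes\mu$, then $|\mu'|\leq|\mu|+C$. By Theorem \ref{vogan}(ii), the right-hand side is then at most $C(1+|\mu|)$. Hence
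\[ \|dU(X)f\|^2\leq C(1+|\mu|)\,|X|^2\|f\|^2 \]
for $f$ in the sum of these isotypic components. Apply this to $f=v$ and then to $f=dU(X)v$. The spectral theorem, with $|\sin x|\leq|x|$ and $|1-\cos x|\leq x^2/2$, gives
\begin{align*}
\|U_-v\|^2&\leq\tfrac14\|dU(X)v\|^2\leq C(1+|\mu|)|X|^2,\\
\|U_+v-v\|&\leq\tfrac18\|dU(X)^2v\|\leq C(1+|\mu|)|X|^2.
\end{align*}
The same holds for $w$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{amp}
\|b-b_0\|_{L^1(K)}\leq C(1+|\mu|)|X|^2.
\end{equation}

\paragraph{C. Comparison of the phases.} A direct estimate of $E_1-E_0$ would cost a factor $|\nu|$. We avoid it by moving the variation of the phase onto the amplitude. The idea is due to Duistermaat \cite{Du}, who linearized the Iwasawa projection by a change of variables in $K$. We need the following second-order variant, proved in \S\ref{lemme}.

\begin{lem}\label{duist}
There are $r_0>0$ and a smooth map $Z$ from a neighborhood of $\{Y\in\pe:|Y|\leq r_0\}$ to $\ka$, with $Z(0)=0$ and $dZ_0=0$, such that
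\[ \partial_s\Theta_s(Y)\big|_{s=1}=d(\Theta_1)_Y\big([Y,Z(Y)]\big). \]
\end{lem}

Assume $|X|\leq r_0$ and $0<s\leq1$. Since $\Theta_{ss'}(Y)=s^{-1}\Theta_{s'}(sY)$, the lemma gives
\[ \partial_s\Theta_s(Y)=d(\Theta_s)_Y\big([Y,s^{-1}Z(sY)]\big)\qquad(|Y|\leq r_0). \]
Let $\zeta_s$ be the vector field on $K$ whose value at $u$ is the left translate of $s^{-1}Z(s\Ad(u^{-1})X)$. The left-invariant field of $T\in\ka$ moves $Y=\Ad(u^{-1})X$ with velocity $[Y,T]$. So the last identity implies $\partial_sE_s=\zeta_sE_s$. Integrating by parts on $K$,
\[ \frac{d}{ds}\int_KE_s\,b_0\,du=-\int_KE_s\,\big(\zeta_sb_0+b_0\operatorname{div}\zeta_s\big)\,du. \]
Since $Z$ vanishes to second order, $|\zeta_s|$ and $|\operatorname{div}\zeta_s|$ are at most $C|X|^2$. The functions $v$ and $w$ are eigenfunctions of the bi-invariant Laplacian of $K$, with $\|\nabla v\|_{L^2}^2=\|\nabla w\|^2_{L^2}=c(\mu)$. Hence $\|\nabla b_0\|_{L^1}\leq2\sqrt{c(\mu)}\leq C(1+|\mu|)$. Using \eqref{Ebound} and integrating in $s$, we obtain
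\[ \Big|\int_K(E_1-E_0)\,b_0\,du\Big|\leq C(1+|\mu|)|X|^2e^{S_\nu(X)}. \]
Together with \eqref{Ebound}, \eqref{two} and \eqref{amp}, this proves \eqref{upper} for $|X|\leq r_0$. For $|X|>r_0$, the two integrals in \eqref{two} differ by at most $2e^{S_\nu(X)}\leq2r_0^{-2}|X|^2e^{S_\nu(X)}$.

\paragraph{D. Sharpness.} We have $\Delta\Phi_t(0)=q\sum_jdI_t(X_j)^2|_V$. For $t=0$ this is $B(\nu,\nu)$. For $t>0$, the value of the Casimir operator shows that it is
\[ t^2\big(B(\nu/t,\nu/t)+h(\mu)^2-|\rho_\g|^2-c(\mu)\big)=B(\nu,\nu)-t^2\varepsilon(\mu). \]
This proves \eqref{lower}.

Next, $\varepsilon(\mu)=\sum_j\|d\sigma_\mu(X_j)v\|^2$ for every unit vector $v$ in the lowest $K$-type of $\sigma_\mu$. If this vanishes, then $v$ is fixed by $\exp\pe$. That is impossible when $\g$ has a noncompact simple factor, since $K$-finite tempered matrix coefficients tend to zero along such a factor.

For $X,Y\in\pe$ we also have $|\langle d\sigma_\mu([X,Y])v,v\rangle|\leq2\varepsilon(\mu)|X||Y|$. If $[\pe,\pe]=\ka$, taking for $v$ a highest weight vector gives $|\mu|\leq C\varepsilon(\mu)$. Only finitely many $\mu$ have $|\mu|\leq1$, so $1+|\mu|\leq C\varepsilon(\mu)$ for all $\mu$.

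Finally, $\Phi_t-\Phi_0$ vanishes to second order at $0$, by \eqref{upper}. So \eqref{lower} provides an index $j$ with
\[ \lim_{s\to0}\frac{\|\Phi_t(sX_j)-\Phi_0(sX_j)\|}{t^2s^2}\geq\frac{\varepsilon(\mu)}{2\dim\pe}. \]
This gives the last assertion of the theorem.\qed

\subsection{Proof of Lemma \ref{duist}}\label{lemme}

Let $\qf$ be the orthogonal complement in $\ka$ of the centralizer of $\af$, and $\pr_\qf:\g\to\qf$ the orthogonal projection. It restricts to an isomorphism $\nf\to\qf$. For $\xi\in\af$ and $Y\in\pe$, the bracket $[\xi,Y]$ lies in $\qf$.

Write $e^Y=\kappa an$. Then $e^{-\ad Y}\Ad(\kappa)\xi=\Ad(n^{-1})\xi=\xi+\xi'$, with $\xi'\in\nf$. Since $e^{\ad Y}(\xi+\xi')=\Ad(\kappa)\xi$ lies in $\pe$, we have
\[ \pr_\qf\big(e^{\ad Y}\xi'\big)=\pr_\qf\Big(\frac{\sinh\ad Y}{\ad Y}\,[\xi,Y]\Big). \]
For small $Y$ this equation can be solved for $\xi'$. We get $\xi'=\mathcal N(Y)[\xi,Y]$, where the linear map $\mathcal N(Y):\qf\to\nf$ is smooth in $Y$, is independent of $\xi$, and satisfies $\pr_\qf\mathcal N(0)=\mathrm{id}$.

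Let $T\in\qf$. We have $\gamma(\Ad(e^{-sT})Y)=\ba(e^Ye^{sT})$. So \eqref{iwa} gives the two formulas
\begin{align*}
B\big(\xi,d\gamma_Y([Y,T])\big)&=B\big(\mathcal N(Y)[\xi,Y],T\big),\\
B\big(\xi,d\gamma_{rY}(Y)\big)&=B(\xi,Y)+r\,B\big(\mathcal N(rY)[\xi,Y],Y\big).
\end{align*}
The first yields
\[ B\big(\xi,d(\Theta_1)_Y([Y,T])\big)=B\big(\mathcal L(Y)[\xi,Y],T\big),\qquad \mathcal L(Y)=\tfrac12\pr_\qf\big(\mathcal N(Y/2)+\mathcal N(-Y/2)\big). \]
The second, with \eqref{theta}, yields $B\big(\xi,\partial_s\Theta_s(Y)|_{s=1}\big)=B\big([\xi,Y],\mathcal W(Y)\big)$, where $\mathcal W(Y)\in\qf$ is defined by
\[ B(T,\mathcal W(Y))=\partial_s\Big|_{s=1}\int_{-1/2}^{1/2}sr\,B\big(\mathcal N(srY)T,Y\big)\,dr\qquad(T\in\qf). \]
Because $\int_{-1/2}^{1/2}r\,dr=0$, we have $\mathcal W(Y)=O(|Y|^2)$. Since $\mathcal L(0)=\mathrm{id}$, we can define $Z(Y)=({}^{t}\mathcal L(Y))^{-1}\mathcal W(Y)$ for small $Y$, the transpose being taken with respect to $B$. The two sides of the required identity then have the same pairing with every $\xi\in\af$.\qed

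\section{Nonlinear and disconnected groups}\label{general}

It remains to check that Theorem \ref{vogan} and (R1) hold throughout Harish-Chandra's class. We claim no novelty for these two statements.

\paragraph{Theorem \ref{vogan} for connected groups.} We use the following form of Vogan's results for connected, possibly nonlinear, groups (\cite{V79}; see \cite[\S2, \S4]{SV}). To each $\mu\in\widehat K$ is attached a weight $\lambda(\mu)$, at bounded distance from its highest weight. If $\sigma$ is tempiric with infinitesimal character $\Lambda$, all its $K$-types satisfy $|\lambda(\mu)|\geq|\Lambda|$. Those for which equality holds have multiplicity one and form a nonempty set $A(\sigma)$. The sets $A(\sigma)$ partition $\widehat K$.

We need each $A(\sigma)$ to be a singleton. This belongs to the theory of $R$-groups \cite{V81,De}, but there is also a counting argument. Suppose it fails. Then for some $R$, there are more $K$-types with $|\lambda(\mu)|\leq R$ than tempiric representations with $|\Lambda|\leq R$. So some nonzero finite combination $n(\cdot)=\sum_{|\lambda(\mu)|\leq R}n_\mu[\,\cdot:\mu]$ of multiplicities vanishes on all tempiric representations. Standard modules span the Grothendieck group, and each has the $K$-types of a finite sum of tempiric representations. So $n$ vanishes on all Harish-Chandra modules.

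Let $T$ be a maximal torus of $K$, and $\mathfrak u$ the nilradical of the $\theta$-stable Borel subalgebra defined by a generic $\xi\in i\mathfrak t$. For a character $\gamma$ of $T$, let $\operatorname{ch}(\gamma)$ be the virtual character of $K$ given by Weyl's formula with highest weight $\gamma$. By the Blattner formula \cite[Theorem 5.64]{KV}, the Euler characteristic of cohomological induction provides a virtual Harish-Chandra module with $K$-character $\sum_\beta\operatorname{ch}(\gamma+\beta)$. Here $\beta$ runs with multiplicity over the weights of $S(\mathfrak u\cap\pe_\C)$. The function $\gamma\mapsto n(\operatorname{ch}(\gamma))$ is nonzero and has finite support. Choose $\gamma$ in its support with $\gamma(\xi)$ maximal. Then $n$ does not vanish on the corresponding virtual module, a contradiction.

\paragraph{Theorem \ref{vogan} in general.} Let $G_e$ and $K_e$ be the identity components. To a finite sum of tempiric representations of $G_e$, associate the sum of the lowest $K_e$-types of its irreducible subrepresentations. By the connected case and Schur's lemma, this functor is an equivalence onto the category of finite-dimensional representations of $K_e$. It commutes with twisting by elements of $K$.

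An extension of a representation from $G_e$ to $G=KG_e$ is a multiplicative family of isomorphisms with its twists by the elements of $K$, extending the action of $K_e$. The same describes extensions from $K_e$ to $K$. So the equivalence extends to $G$ and $K$, and matches the irreducible objects. The $G_e$-constituents of a tempiric representation of $G$ are $K$-conjugate, so their infinitesimal characters have equal length. The height of a $K$-type is thus that of its $K_e$-constituents, and (i) and (ii) follow.

\paragraph{The statement (R1).} An irreducible Harish-Chandra module for $G_0$ is a simple $K_\C$-equivariant coherent sheaf on $\pe_\C$. Its support contains a closed orbit. By Nakayama's lemma and simplicity, the ideal of that orbit annihilates the sheaf. So the sheaf is a homogeneous vector bundle on the orbit, given by an irreducible representation of the stabilizer.

The closed orbits are those of the elements $\nu\in\af_\C$, and $\nu$ is unique up to the Weyl group \cite{KR}. The centralizer of $\nu$ in the adjoint group of $\g_\C$ is connected, so it fixes $\re\nu$ and $\im\nu$. Since $K_\C$ acts through that group, the stabilizer of $\nu$ in $K_\C$ is the complexification of $K_\nu$. The regular sections of the bundle attached to $\tau\in\widehat{K_\nu}$ are therefore the $K$-finite vectors of $\bM_0(\nu,\tau)$. This is (R1).

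\end{document}
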